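# The Capacity of Peak-Limited Multi-Server Weakly-Private Information Retrieval Under Mutual Information Leakage

Claude

*Autonomous unpublished manuscript*

**Abstract**—Weakly-private information retrieval lowers the download cost of private retrieval by letting the servers learn something about the requested index. With several servers and leakage measured by mutual information, the optimal tradeoff has been open since the problem was posed. We determine it for any number $N\ge2$ of noncolluding replicated servers, any number of files, and any leakage level, for both lossless and lossy retrieval. The result assumes a peak constraint: no retrieval downloads more than $N/(N-1)$ times the compressed file size, which is the worst-case cost of the standard perfectly private protocols. The converse covers nonlinear schemes with arbitrary file sizes and query sets, and it shows that the scheme of Qian, Zhou, Tian, and Liu is optimal. For $N\ge3$, we also show that this scheme, the best one known, is strictly suboptimal once the peak constraint is removed. Finally, for two files and any number of servers, we determine the tradeoff without the constraint.

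**Index Terms**—Capacity, information leakage, lossy compression, multiple servers, mutual information, private information retrieval.

## I. Introduction

Private information retrieval (PIR), introduced by Chor *et al.* [1], lets a user fetch one of $M$ files while hiding its index from each server. Sun and Jafar [2] showed that with $N$ noncolluding replicated servers the minimum download is $1+1/N+\dots+1/N^{M-1}$ times the file size. Weakly-private information retrieval (WPIR) [3], [4] reduces this cost by permitting some leakage. For one server, the optimal tradeoff is known under both mutual information and maximal leakage [5]. Yakimenka, Lin, Rosnes, and Kliewer [6] added distortion to the single-server problem and proposed the multi-server case as future work.

For several servers under mutual information leakage, the metric of [3], progress has come mainly from constructions. Lin *et al.* [7] varied the query distribution of the Tian–Sun–Chen code [8]. Qian *et al.* [9] combined that code with direct download from one server, and the resulting family was optimized in [9], [10]. It gives the best known tradeoff. Schemes based on the Sun–Jafar code appear in [11].

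Less is known about converses. The bound of [7] restricts the query and answer alphabets, and it was shown to be tight for two servers and two files under maximal leakage. The optimality results of [9], [10], [12] hold within fixed families of codes. To our knowledge, no earlier converse matches a mutual information tradeoff for general $N$ and $M$ outside such a family.

This paper makes two contributions.

i) We determine the optimal tradeoff for all $N$ and $M$ among *peak-limited* schemes (Theorem 1). These are the schemes in which no retrieval costs more than $N/(N-1)$ times the compressed file size. This is the worst-case cost of the PIR protocols in [8], [13], and the class contains the noncolluding replicated-server schemes of [9]–[11].

ii) Without the peak constraint, we improve on the best known tradeoff for every $N\ge3$ and $M\ge2$ (Proposition 2). We find the exact tradeoff for $M=2$ (Theorem 2) and bound the effect of the constraint for all $M$ (Proposition 3).

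In i), the new part is the converse. Its only entropy inequality is the one used by Sun and Jafar. Their proof passes from one requested index to another by perfect privacy, which is not available here. We instead follow the queries that are actually sent together, in every order of the files. This assigns to each query a distribution of virtual supports, which replaces the support of a linear query.

We do not determine the unconstrained tradeoff for $M\ge3$. We also require the distortion target to hold in every retrieval, whereas [6] averages it over the queries. The two requirements coincide in the lossless case.

Section II states the problem, and Section III describes the schemes. Section IV gives the optimal peak-limited tradeoff, Section V removes the peak constraint, and Section VI concludes. The converse proofs are in the appendices.

## II. Preliminaries and Problem Statement

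### A. Notation

We write $[M]=\{1,\dots,M\}$, $x^+=\max\{x,0\}$, and $x^-=\max\{-x,0\}$. For a set $\mathcal S$, we abbreviate $\mathcal S\cup\{k\}$ to $\mathcal S\cup k$. Logarithms are natural, and entropies and code lengths are measured in nats.

### B. System Model

Each of $N\ge2$ servers stores independent files $X^{(1)},\dots,X^{(M)}$, where $M\ge2$. Each file is uniform on $\mathcal X^\beta$ for a finite alphabet $\mathcal X$. The requested index $\theta$ is uniform on $[M]$.

The user draws queries $Q_1,\dots,Q_N$ from finite sets, with $(\theta,Q_1,\dots,Q_N)$ independent of the files. We regard the query sets of different servers as disjoint. A server that receives $q$ returns a function $A_q$ of the files, encoded by a prefix code that may depend on $q$. The user estimates $X^{(\theta)}$ from the index, the queries, and the answers.

A *retrieval* is a realization $t=(k;q_1,\dots,q_N)$ of $(\theta;Q_1,\dots,Q_N)$ with positive probability. We call $k$ its index and write $q\in t$ when $q$ is one of its $N$ queries. Let $\mathcal J_q$ be the set of indices of the retrievals that contain $q$. For $k\in\mathcal J_q$, let $\mathbb E_{q,k}$ denote expectation over $t$, given that $t$ contains $q$ and has index $k$.

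### C. Download Rate, Distortion, and Information Leakage

The cost of a retrieval is the total length of its answers, averaged over the files and divided by $\beta$. The *rate* of a scheme is the mean cost of its retrievals, and its *peak rate* is their largest cost. Its *leakage* is $\max_n I(\theta;Q_n)$. All our converses use only $\sum_n I(\theta;Q_n)$, so they also apply to the leakage averaged over the servers.

Fix a bounded per-symbol distortion measure. In every retrieval, the expected per-symbol distortion of the estimate must be at most $D$. We assume that $D$ exceeds the smallest attainable distortion, or else that retrieval is lossless (Hamming distortion with $D=0$). Let $\mathfrak R=\mathfrak R_X(D)$ be the rate-distortion function, and assume $\mathfrak R>0$.

Let $R^*(D,L)$ be the infimum of the limiting rates of sequences of schemes with $\beta\to\infty$ and leakage at most $L$. Define $R^*_{\rm pk}(D,L)$ in the same way, under the additional constraint

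$$\limsup_{\beta\to\infty}\ (\text{peak rate})\le\frac{N}{N-1}\,\mathfrak R. \tag{1}$$

The capacities are the reciprocals of these rates.

We use two standard facts. For $\mathcal S\subseteq[M]$, define

$$f_q(\mathcal S)=\frac{H\big(A_q\mid X^{(m)},\ m\notin\mathcal S\big)}{\beta\mathfrak R}.$$

This function is nondecreasing in $\mathcal S$, and $f_q(\emptyset)=0$.

**Lemma 1** (cf. [2]). *If $t$ has index $k\notin\mathcal S$, then for every $q\in t$,*

$$\sum_{r\in t}f_r(\mathcal S\cup k)\ge1+f_q(\mathcal S).$$

*Proof:* Let $A$ collect the answers in $t$, and let $Z$ collect the files outside $\mathcal S\cup k$. Then

$$\sum_{r\in t}H(A_r|Z)\ge H(A|Z)=I(A;X^{(k)}|Z)+H(A|Z,X^{(k)}).$$

Since $Z$ is independent of $X^{(k)}$, the first term is at least $I(A;X^{(k)})$. This is at least $\beta\mathfrak R$ by the rate-distortion converse [14, Ch. 10]. The second term is at least $H(A_q|Z,X^{(k)})$. ∎

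**Lemma 2.** *Suppose that real scores $\ell_q(k)$ satisfy $\sum_{k\in\mathcal J_q}e^{\ell_q(k)}\le M$ for every $q$. Then*

$$\sum_{n=1}^N I(\theta;Q_n)\ge\mathbb E\sum_{n=1}^N\ell_{Q_n}(\theta).$$

*Proof:* The log-sum inequality gives $\sum_kP(k|q)\log\big(MP(k|q)\big)\ge\sum_kP(k|q)\ell_q(k)$. Average over the queries of each server. ∎

## III. WPIR Composed With Lossy Compression

The following scheme is the code of [8] with a nonuniform query distribution, as in [7], [9], [10]. We allow it to use only $n$ of the servers, where $2\le n\le N$. As in [6], it is applied to compressed files.

For $0<\gamma\le1$, put $a_M=1$ and define, for $u=M-1,\dots,1$,

$$b_u=\frac{\gamma}{a_{u+1}^{\,n-1}},\qquad a_u=\frac{M-(M-u)b_u}{u}. \tag{2}$$

Writing $a_u=1+\frac{M-u}{u}(1-b_u)$, backward induction gives

$$a_1\ge\dots\ge a_M=1\ge b_{M-1}\ge\dots\ge b_1>0. \tag{3}$$

It also shows that $a_1$ is continuous and strictly decreasing in $\gamma$. We have $a_1=1$ at $\gamma=1$, and $a_1\to M$ as $\gamma\to0$. Set

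$$\lambda_u=\prod_{i=1}^u\frac{b_i}{a_i},\qquad p_0=\left[\sum_{u=0}^{M-1}\binom{M-1}{u}(n-1)^u\lambda_u\right]^{-1}.$$

The scheme $\mathcal C(n,\gamma)$ works as follows.

- The servers compress each file with the same fixed-length code, of rate $\mathfrak R+o(1)$ and distortion at most $D$. Compressed file $m$ is padded and split into equal binary packets $W_{m,1},\dots,W_{m,n-1}$. Put $W_{m,0}=0$.
- A query is a vector $v\in\{0,\dots,n-1\}^M$. Its answer is $\bigoplus_mW_{m,v_m}$, except that the zero query has an empty answer.
- To retrieve file $k$, the user draws $(v_m)_{m\ne k}$ with probability $p_0\lambda_u$, where $u$ is the number of nonzero entries. The $n$ possible values of $v_k$ give $n$ queries. These go to distinct servers in a uniformly random assignment, and all other servers receive the zero query.

Subtracting the answer with $v_k=0$ from the others yields every packet of file $k$.

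**Proposition 1.** *The scheme $\mathcal C(n,\gamma)$ has limiting rate $\mathfrak R(n-p_0)/(n-1)$ and limiting peak rate $\mathfrak Rn/(n-1)$. Its leakage $L$ satisfies*

$$NL=p_0(n-1)\log a_1+(1-p_0)\log\gamma. \tag{4}$$

*Proof:* The user downloads $n-1$ packets if $u=0$ and $n$ packets otherwise.

Consider a query $v$ with $u$ nonzero entries, where $0<u<M$. Its likelihood under index $k$ is proportional to $\lambda_{u-1}$ if $v_k\ne0$, and to $\lambda_u$ otherwise. By (2), $MP(k|v)$ equals $a_u$ and $b_u$ in these two cases. Queries of weight $0$ or $M$ have uniform posteriors.

Hence $\sum_{v\in t}\log(MP(k|v))$ equals $(n-1)\log a_1$ if the user draws $u=0$. Otherwise it equals $\log b_u+(n-1)\log a_{u+1}=\log\gamma$. Take expectations and use the symmetry between the servers. ∎

In *direct download*, a uniformly chosen server is asked for the compressed file, and the others receive the zero query. This gives rate $\mathfrak R$ and $NL=\log M$. Schemes can be time-shared by announcing a mode drawn independently of $\theta$, which averages their rates and their leakages.

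## IV. The Optimal Tradeoff for Peak-Limited Schemes

### A. Minimum Download Rate

In this section and in Appendix A, we use (2) with $n=N$. For $N\ge3$, let $\gamma_*\in(0,1)$ be the unique solution of $a_1(\gamma)^{N-1}=M$. For $N=2$, let $\gamma_*=0$.

**Theorem 1.** *For all $N,M\ge2$ and $0\le L\le(\log M)/N$,*

$$R^*_{\rm pk}(D,L)=\mathfrak R_X(D)\,\frac{N-p^*(L)}{N-1},\qquad p^*(L)=\inf_{\gamma_*<\gamma<1}\frac{NL-\log\gamma}{(N-1)\log a_1(\gamma)-\log\gamma}.$$

*For larger $L$, the minimum rate is $\mathfrak R_X(D)$.*

For the converse, write the limiting rate of a sequence satisfying (1) as $\mathfrak R(N-p)/(N-1)$. Appendix A proves that

$$NL\ge p\,(N-1)\log a_1+(1-p)\log\gamma\qquad(\gamma_*<\gamma<1). \tag{5}$$

This gives $p\le p^*(L)$. Lemma 1 with $\mathcal S=\emptyset$ also shows that every rate is at least $\mathfrak R$.

For achievability, $\mathcal C(N,\gamma)$ satisfies (1) and meets (5) with equality. Its leakage is continuous in $\gamma$ and vanishes at $\gamma=1$.

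- For $N=2$, we have $1-p_0=O(\gamma)$ as $\gamma\to0$. Thus $NL\to\log M$, and these schemes cover every $L$ in the open interval.
- For $N\ge3$, both $\mathcal C(N,\gamma_*)$ and direct download meet (5) with equality at $\gamma=\gamma_*$. Time-sharing between them covers the remaining leakage levels.

At $L=0$, we have $p^*(0)\le p_0(\gamma)$ for every $\gamma\in(\gamma_*,1)$. Letting $\gamma\to1$ shows that $\mathcal C(N,1)$ is optimal. Here $p_0=N^{1-M}$, which recovers the rate of [2]. Direct download attains the other endpoint.

The idea behind (5) is the following. In $\mathcal C(N,\gamma)$, a query with support $\mathcal U\ni k$ is sent, under index $k$, together with a query of support $\mathcal U\setminus\{k\}$. Repeating this step along any ordering of $\mathcal U$ leads to the empty answer. In a general scheme, we give an ordered list of indices a mass equal to the download saving found by following that list from a query. Different orderings of one set can have different masses. Nevertheless, Lemma 1 bounds the total mass of the lists compatible with any one order of $[M]$. Averaging over a random order, as in Lubell's proof of Sperner's theorem [15], turns these masses into scores for Lemma 2.

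### B. Example 1: Two Servers and Three Files

Take $\gamma=1/2$. Then $(a_1,a_2,a_3)=(11/5,5/4,1)$, $(b_1,b_2)=(2/5,1/2)$, and $p_0=55/79$. The leakage is $L\approx0.169$. By Theorem 1, the minimum peak-limited rate at this leakage is $\frac{103}{79}\mathfrak R\approx1.304\,\mathfrak R$. Time-sharing between PIR and direct download needs about $1.519\,\mathfrak R$.

## V. The Tradeoff Without a Peak Constraint

### A. An Improved Scheme

The curve in Theorem 1 is the one achieved in [9], [10]. For $N\ge3$, it can be beaten by allowing rare expensive retrievals.

**Proposition 2.** *If $N\ge3$ and $M\ge2$, then $R^*(D,L)<R^*_{\rm pk}(D,L)$ for all $L<(\log M)/N$ sufficiently close to $(\log M)/N$.*

*Proof:* Use $\mathcal C(2,\gamma)$ and put $\varepsilon=1-p_0>0$. Its rate is $(1+\varepsilon)\mathfrak R$. By (4), $NL\le\log M+\varepsilon\log\gamma$. Moreover, $NL$ is continuous in $\gamma$ and tends to $\log M$ as $\gamma\to0$.

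By (5) at $\gamma_*$, a peak-limited scheme with at most this rate has

$$NL\ge\log M-(N-1)\,\varepsilon\log(M/\gamma_*).$$

For small $\gamma$, this exceeds $\log M+\varepsilon\log\gamma$. ∎

### B. The Optimal Tradeoff for Two Files

For $\mu>0$, let $E_n(\mu)$ be the unique positive solution $E$ of

$$e^{E/(n-1)}+e^{E-\mu/(n-1)}=2. \tag{6}$$

**Theorem 2.** *For $M=2$, every $N\ge2$, and every $L\ge0$,*

$$R^*(D,L)=\mathfrak R_X(D)\left[1+\sup_{\mu>0}\frac{\min\{E_2(\mu),E_N(\mu)\}-NL}{\mu}\right].$$

*This tradeoff is achieved by time-sharing among direct download and the schemes $\mathcal C(2,\gamma)$ and $\mathcal C(N,\gamma)$.*

*Proof:* See Appendix B. ∎

### C. Example 2: Three Servers and Two Files

At rate $1.05\,\mathfrak R$, the smallest total leakage of a peak-limited scheme is $3L\approx0.570$. The scheme $\mathcal C(2,0.1)$ has the same rate and $3L\approx0.495$. In one retrieval out of twenty, it downloads twice the compressed file size.

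### D. An Arbitrary Number of Files

The saving in total leakage from removing (1) is bounded independently of $M$.

**Proposition 3.** *Let $0\le p\le1$. Every scheme of rate at most $\mathfrak R(N-p)/(N-1)$ satisfies*

$$NL\ge p\log M-\frac N{N-1}.$$

*A peak-limited sequence attains at most this rate with $NL=p\log M$.*

*Proof:* See Appendix C. ∎

## VI. Conclusion and Future Work

We determined the capacity of peak-limited WPIR under mutual information leakage for all numbers of servers and files, with or without distortion. The best known scheme is optimal under the peak constraint, and it is suboptimal without the constraint when $N\ge3$. For two files, we also determined the unconstrained capacity.

The unconstrained capacity for $M\ge3$ remains open. In particular, we do not know whether (1) matters for two servers. Colluding servers and distortion averaged over the queries are further directions.

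## Appendix A: Proof of the Converse of Theorem 1

Fix $\gamma\in(\gamma_*,1)$, so that $a_1^{N-1}\le M$. We prove (5) by constructing scores for Lemma 2.

### 1) Three Numerical Inequalities

Let $\kappa=\max_{u\ge2}(a_u^{N-1}-a_u)$. We will use

$$a_1b_1^{\,j-1}\le(M/j)^{j-1}\qquad(2\le j\le M), \tag{7}$$

$$a_2^{N-1}\le a_1, \tag{8}$$

$$\kappa\le b_1\qquad(M\ge3). \tag{9}$$

For (7), recall that $b_1=(M-a_1)/(M-1)$. The left side is largest at $a_1=M/j$, where it equals

$$\Big(\frac Mj\Big)^{j}\Big(\frac{j-1}{M-1}\Big)^{j-1}.$$

The last factor is at most $j/M$, which proves (7).

If $N=2$, then (8) follows from (3), and $\kappa=0$. If $M=2$, then (8) holds because $a_2=1$. Otherwise $a_1\le\sqrt M\le M-1$. Hence $a_1b_1\ge1$, and $a_2^{N-1}=\gamma/b_1\le a_1$. Also $b_1\ge\sqrt M/(\sqrt M+1)>0.63$, so $\kappa\le1/b_1-1\le b_1$.

### 2) Savings

Define

$$\varphi_q(\mathcal S)=1-(N-1)f_q(\mathcal S),\qquad s_q=\varphi_q([M]),\qquad s(t)=\sum_{q\in t}s_q.$$

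A prefix code has expected length at least the entropy. Thus a retrieval of cost $c\,\mathfrak R$ has $s(t)\ge N-(N-1)c$. Consider the following properties.

- **(P1)** $\varphi_q(\emptyset)=1$, and $\varphi_q$ is nonincreasing.
- **(P2)** If $t$ has index $k\notin\mathcal S$, then $\sum_{r\in t}\varphi_r(\mathcal S\cup k)\le\varphi_q(\mathcal S)$ for every $q\in t$.
- **(P3)** $s(t)\ge0$ for every retrieval $t$.

Property (P1) is immediate, and (P2) is Lemma 1. Constraint (1) gives $s(t)\ge-\delta$ for all $t$, where $\delta\ge0$ tends to zero along the sequence. Replace every $\varphi_q$ by

$$\frac{\varphi_q(\mathcal S)+\delta N^{M-1}N^{-|\mathcal S|}}{1+\delta N^{M-1}}.$$

Since $N^{-|\mathcal S|}$ satisfies (P1) and (P2), the new functions satisfy all three properties. They still have $\liminf\mathbb E\,s(t)\ge p$. The right side of (5) is increasing in $p$, so it suffices to deduce from (P1)–(P3) that

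$$\sum_nI(\theta;Q_n)\ge\mathbb E\big[s(t)(N-1)\log a_1+(1-s(t))\log\gamma\big]. \tag{10}$$

Put

$$G_q(\mathcal T)=\varphi_q([M]\setminus\mathcal T)-s_q,\qquad y_q(t)=s(t)-s_q.$$

The function $G_q$ is nondecreasing, with $G_q(\emptyset)=0$ and $G_q([M])=1-s_q$. If $t$ has index $k\notin\mathcal T$, then (P2) with $\mathcal S=[M]\setminus(\mathcal T\cup k)$ reads

$$G_q(\mathcal T\cup k)-G_q(\mathcal T)\ge y_q(t)+\sum_{r\in t,\ r\ne q}G_r(\mathcal T). \tag{11}$$

Let $e_q=s_q^-$, and call $q$ *heavy* if $e_q>0$. By (P3), a heavy query has $y_q(t)\ge e_q>0$ in every retrieval containing it.

For every $q\in t$, we have $y_q(t)=\sum_{r\ne q}s_r\ge-\sum_{r\in t}e_r$. We can therefore fix numbers $\nu_r(t)$ such that

$$0\le\nu_r(t)\le e_r,\qquad\sum_{r\in t}\nu_r(t)=\max_{q\in t}y_q(t)^-. \tag{12}$$

### 3) Masses of Words

A *word* is a nonempty sequence of distinct indices. Let $t$ have index $k$, and let $w$ be a word not containing $k$. We call $w$ *blocked in $t$* if some heavy $h\in t$ has $\mathcal J_h$ disjoint from $w$. Define coefficients $c_q(w,t)$, for $q\in t$, as follows.

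- If $w$ is not blocked, put $c_q(w,t)=1$ for every $q\in t$.
- If $w$ is blocked, fix one such $h$. Put $c_h(w,t)=N-1$, and $c_q(w,t)=0$ for $q\ne h$.

We define masses $x_q(w)$ by induction on the length of $w$. A word whose first index is outside $\mathcal J_q$ has mass zero. For $k\in\mathcal J_q$, let

$$x_q(k)=\mathbb E_{q,k}\big[y_q(t)^+\big],\qquad x_q(kw)=\mathbb E_{q,k}\Big[\mathbf 1\{c_q(w,t)>0\}\sum_{r\in t,\ r\ne q}z_r(w,t)\Big],$$

where

$$z_r(w,t)=x_r(w)-\nu_r(t)\,\mathbf 1\{w\text{ is a single index in }\mathcal J_r\}.$$

For a heavy $r$, we have

$$x_r(k)\ge e_r\qquad(k\in\mathcal J_r). \tag{13}$$

Together with (12), this shows that all $x$ and $z$ are nonnegative. When there are no heavy queries, $\nu=0$, $z=x$, and no word is blocked.

**Lemma 3.** *For every query $q$, every linear order on $[M]$, and every $\mathcal T\subseteq[M]$,*

$$\sum_{w\text{ increasing},\ w\subseteq\mathcal T}x_q(w)\le G_q(\mathcal T).$$

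*Proof:* We use induction on $|\mathcal T|$, for all queries at once. The empty case is trivial. Let $k$ be the first element of $\mathcal T$, and let $\mathcal T'=\mathcal T\setminus\{k\}$.

The increasing words inside $\mathcal T'$ have total mass at most $G_q(\mathcal T')$. It remains to bound the mass of those starting with $k$ by $\Delta=G_q(\mathcal T)-G_q(\mathcal T')\ge0$. This mass is zero if $k\notin\mathcal J_q$. Otherwise it is the $\mathbb E_{q,k}$-expectation of

$$F(t)=y_q(t)^++\sum_{w\text{ increasing},\ w\subseteq\mathcal T'}\mathbf 1\{c_q(w,t)>0\}\sum_{r\ne q}z_r(w,t).$$

If $y_q(t)\ge0$, the induction hypothesis and (11) give $F(t)\le\Delta$.

Suppose that $y_q(t)<0$. Then $q$ is not heavy, so only unblocked words contribute. If there are none inside $\mathcal T'$, then $F(t)=0$. If there is one, then $\mathcal T'$ meets $\mathcal J_r$ for every heavy $r\in t$. Each $\nu_r(t)$ is therefore subtracted at least once in the sum of $z_r(w,t)$ over all increasing words inside $\mathcal T'$. Using $z\ge0$, $\nu_q(t)=0$, (12), and (11), we obtain

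$$F(t)\le\sum_{r\ne q}\big(G_r(\mathcal T')-\nu_r(t)\big)\le\sum_{r\ne q}G_r(\mathcal T')+y_q(t)\le\Delta.\qquad∎$$

A word $w$ is increasing in a uniformly random order with probability $1/|w|!$. Thus Lemma 3 gives

$$\sum_{w\not\ni k}\frac{x_r(w)}{|w|!}\le\varphi_r(\{k\})-s_r. \tag{14}$$

### 4) The Score of a Retrieval

For a retrieval $t$ with index $k$ and for $q\in t$, define

$$\sigma_q(t)=\big(y_q(t)^+-\nu_q(t)\big)\log a_1+\sum_{w\not\ni k}\frac1{|w|!}\Big[z_q(w,t)\log b_{|w|}+c_q(w,t)\log a_{|w|+1}\sum_{r\ne q}z_r(w,t)\Big].$$

Our scores are $\ell_q(k)=\mathbb E_{q,k}[\sigma_q(t)]$.

Since $\sum_qy_q(t)=(N-1)s(t)$, equation (12) implies

$$\sum_{q\in t}\big(y_q(t)^+-\nu_q(t)\big)\ge(N-1)s(t).$$

For every $w\not\ni k$, we also have

$$\sum_{q\in t}c_q(w,t)\sum_{r\ne q}z_r(w,t)=(N-1)\sum_{r\in t}z_r(w,t).$$

This is clear if $w$ is unblocked. If $w$ is blocked, it holds because the chosen $h$ has $z_h(w,t)=0$.

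By (2), $\log b_u+(N-1)\log a_{u+1}=\log\gamma<0$. Moreover, (14) and (P2) give

$$\sum_{r\in t}\sum_{w\not\ni k}\frac{z_r(w,t)}{|w|!}\le\sum_{r\in t}\varphi_r(\{k\})-s(t)\le1-s(t).$$

Combining these facts,

$$\sum_{q\in t}\sigma_q(t)\ge s(t)(N-1)\log a_1+(1-s(t))\log\gamma.$$

By Lemma 2, inequality (10) now follows from the next lemma.

### 5) Normalization of the Scores

**Lemma 4.** *Every query $q$ satisfies $\sum_{k\in\mathcal J_q}e^{\ell_q(k)}\le M$.*

*Proof:* Write $\mathcal J=\mathcal J_q$ and $j=|\mathcal J|$. For every $k\in[M]$, define

$$\alpha_u(k)=\sum_{|w|=u,\ w\text{ starts with }k}\frac{x_q(w)}{(u-1)!},\qquad\omega_u(k)=\sum_{|w|=u,\ w\not\ni k}\frac{x_q(w)}{u!}.$$

Since $\omega_M(k)=0$, terms involving $b_M$ are omitted. Put

$$T(k)=\sum_u\big(\alpha_u(k)+\omega_u(k)\big),\qquad V(k)=\sum_u\big[\alpha_u(k)(a_u-1)+\omega_u(k)(b_u-1)\big].$$

Apply Lemma 3 with $k$ first and the other indices in uniformly random order. This gives

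$$T(k)\le1-s_q. \tag{15}$$

Let $m_u=\sum_{|w|=u}x_q(w)/u!$. Then $\sum_k\alpha_u(k)=u\,m_u$ and $\sum_k\omega_u(k)=(M-u)m_u$. Since $ua_u+(M-u)b_u=M$, it follows that

$$\sum_{k\in[M]}V(k)=0. \tag{16}$$

This identity holds for any assignment of masses to words.

*Case 1: $q$ is not heavy.* Here $\nu_q=0$ and $c_q\in\{0,1\}$, so

$$\ell_q(k)=\sum_u\big[\alpha_u(k)\log a_u+\omega_u(k)\log b_u\big].$$

By (15), $T(k)\le1$. Give the remaining weight $1-T(k)$ to the value $0$. Convexity of the exponential then gives $e^{\ell_q(k)}\le1+V(k)$. Also $1+V(k)\ge0$ for every $k\in[M]$, so (16) proves the claim.

*Case 2: $q$ is heavy and $j=1$.* By (3) and (8), $c_q(w,t)\log a_{|w|+1}\le\log a_1$. Drop the nonpositive terms of $\sigma_q(t)$ and use (14) with $y_q(t)=\sum_{r\ne q}s_r>0$. This gives

$$\sigma_q(t)\le\log a_1\sum_{r\ne q}\varphi_r(\{k\})\le(N-1)\log a_1\le\log M.$$

*Case 3: $q$ is heavy and $j\ge2$.* Subtract $e_q$ from the mass of each single index in $\mathcal J$. By (13), the masses remain nonnegative. Denote the resulting quantities by $\alpha',\omega',T',V'$, and put $\eta=(j-1)e_q$. Equations (15) and (16) give

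$$0\le T'(k)\le1+e_q-je_q=1-\eta,\qquad\sum_{k\in[M]}V'(k)=0.$$

For $u\ge2$, let $\alpha^\circ_u(k)$ be the part of $\alpha_u(k)$ contributed by pairs $(w,t)$ in which $w$ is blocked. Put $\alpha^\circ(k)=\sum_{u\ge2}\alpha_u^\circ(k)$. A blocked word contributes at $q$ only if it is disjoint from $\mathcal J$.

Apply Lemma 3 with $\mathcal J$ first and its complement in uniformly random order. The single indices in $\mathcal J$ already have total mass at least $je_q$. Hence

$$\sum_{k\in\mathcal J}\alpha^\circ(k)\le1-\eta. \tag{17}$$

Let $\bar\nu(k)=\mathbb E_{q,k}[\nu_q(t)]\in[0,e_q]$. For $k\in\mathcal J$, the definition of the score gives

$$\begin{aligned}\ell_q(k)={}&\sum_u\big[\alpha'_u(k)\log a_u+\omega'_u(k)\log b_u\big]+(N-2)\sum_{u\ge2}\alpha_u^\circ(k)\log a_u\\&+\big(e_q-\bar\nu(k)\big)\log\big(a_1b_1^{\,j-1}\big).\end{aligned}$$

By (7), the last term is at most $\eta\log(M/j)$. Now apply convexity of the exponential with the following weights, whose total is one:

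- weight $\alpha'_u(k)-\alpha_u^\circ(k)$ at $\log a_u$, where $\alpha_1^\circ=0$;
- weight $\alpha_u^\circ(k)$ at $(N-1)\log a_u$;
- weight $\omega'_u(k)$ at $\log b_u$;
- weight $\eta$ at $\log(M/j)$;
- weight $1-\eta-T'(k)$ at $0$.

We obtain

$$e^{\ell_q(k)}\le\eta\frac Mj+\big(1-\eta+V'(k)\big)+\kappa\,\alpha^\circ(k).$$

For $k\notin\mathcal J$, inequality (3) and $T'(k)\le1-\eta$ give $1-\eta+V'(k)\ge(1-\eta)b_1$. Summing over $\mathcal J$ and using $\sum_{k\in[M]}V'(k)=0$,

$$\sum_{k\in\mathcal J}e^{\ell_q(k)}\le M-(M-j)(1-\eta)b_1+\kappa\sum_{k\in\mathcal J}\alpha^\circ(k).$$

If $j=M$, no word is disjoint from $\mathcal J$, so the last sum is zero. If $j<M$, then $M\ge3$, and (9) and (17) show that the right side is at most $M$. ∎

This proves (10), and hence Theorem 1.

## Appendix B: Proof of Theorem 2

Fix $\mu>0$ and let $E=\min\{E_2(\mu),E_N(\mu)\}$. Convexity of the exponential in (6) gives $NE_N(\mu)\le\mu$, so $NE\le\mu$.

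### 1) Converse

Define

$$\psi(d)=\begin{cases}E\min\{d,1\},&d\ge0,\\ E\min\{(N-1)|d|,1\}-\mu|d|,&d<0.\end{cases}$$

The function $e^{\psi(d)}+e^{\psi(-d)}$ is convex on $[0,1/(N-1)]$, convex on $[1/(N-1),1]$, and decreasing for $d\ge1$. It equals $2$ at $d=0$. By (6), it is at most $2$ at $d=1/(N-1)$ and at $d=1$. It is therefore at most $2$ everywhere.

Let $\bar k$ denote the index other than $k$, and put $d_q(k)=f_q(\{k\})-f_q(\{\bar k\})$. The scores $\ell_q(k)=\psi(d_q(k))$ then satisfy the hypothesis of Lemma 2.

For a retrieval $t$ with index $k$, set

$$\xi=\sum_{q\in t}f_q([2])-1,\qquad P=\sum_{q\in t}d_q(k)^+,\qquad W=\sum_{q\in t}d_q(k)^-.$$

Lemma 1 gives $\sum_qf_q(\{k\})\ge1$, and $f_q(\{\bar k\})\le\xi$ for every $q\in t$. Consequently,

$$P-W\ge1-N\xi,\qquad W\le\sum_{q\in t}\big(f_q([2])-f_q(\{k\})\big)\le\xi.$$

The function $x\mapsto\min\{x,1\}$ is subadditive on $[0,\infty)$, so

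$$\begin{aligned}\sum_{q\in t}\ell_q(k)&\ge E\min\{P+(N-1)W,1\}-\mu W\\&\ge E\big(1-N(\xi-W)\big)-\mu W\ \ge\ E-\mu\xi.\end{aligned}$$

A scheme of rate $R$ has $\mathbb E\,\xi\le R/\mathfrak R-1$. Lemma 2 thus yields

$$NL+\mu\,(R/\mathfrak R-1)\ge E. \tag{18}$$

### 2) Achievability

Choose $n\in\{2,N\}$ with $E_n(\mu)=E$, and let $\gamma=e^{E-\mu/(n-1)}$. By (2) and (6), $a_1=2-\gamma=e^{E/(n-1)}$, so $\gamma\in(0,1)$. Proposition 1 shows that $\mathcal C(n,\gamma)$ has

$$NL=E-\mu\,\frac{1-p_0}{n-1},\qquad\frac R{\mathfrak R}-1=\frac{1-p_0}{n-1}.$$

It therefore meets (18) with equality.

Consider the closure of the set of pairs $(L,R)$ attained or dominated by time-sharing among the schemes in the theorem. This set is convex and closed under increasing either coordinate. For every $\mu>0$, the boundary of (18) is one of its supporting lines. It is therefore the intersection of the half-planes (18), which proves the theorem. ∎

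## Appendix C: Proof of Proposition 3

Let $h_q=f_q([M])$ and $g_q(k)=I(A_q;X^{(k)})/(\beta\mathfrak R)$. Since the files are independent, $\sum_kg_q(k)\le h_q$. Use the scores

$$\ell_q(k)=\min\{g_q(k),1\}\log M-h_q.$$

Since $M^x\le1+(M-1)x$ for $0\le x\le1$,

$$\sum_ke^{\ell_q(k)}\le e^{-h_q}\big(M+(M-1)h_q\big)\le M.$$

Consider a retrieval $t$ with index $k$, and put $h=\sum_{q\in t}h_q\ge1$. Lemma 1 with $\mathcal S=[M]\setminus\{k\}$ gives $h\ge1+h_q-g_q(k)$. Summing over $q\in t$ yields

$$\sum_{q\in t}g_q(k)\ge N-(N-1)h.$$

The right side is at most $1$, so the inequality remains valid with $\min\{g_q(k),1\}$ in place of $g_q(k)$. Since $\mathbb E\,h\le(N-p)/(N-1)$, Lemma 2 gives the lower bound.

For the second statement, use direct download with probability $p$ and $\mathcal C(N,1)$ otherwise. ∎
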